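\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\scrS}{\mathcal{S}}
\newcommand{\g}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The Singer invariant of a naturally reductive space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Cartan, a symmetric space is locally determined by its curvature tensor $R$ at one point. For a general homogeneous space one also needs covariant derivatives of $R$, and their number, measured by the Singer invariant, can be arbitrarily large. We solve the problem of determining this number for naturally reductive Riemannian spaces: every linear isometry between tangent spaces of two such spaces which preserves $R$ and $\nabla R$ is the differential of a local isometry. Hence their Singer invariant is at most one in every dimension. This bound is attained, whereas in Lorentzian signature no uniform bound exists.
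\end{abstract}

\section{Introduction}
Let $M$ be a connected Riemannian manifold of dimension $n$ with Levi Civita connection $\nabla$ and curvature tensor $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. A 3-form $\tau$ assigns to each tangent vector $x$ a skew-symmetric endomorphism $\tau_x$ by $\g{\tau_xy}{z}=\tau(x,y,z)$. Then
\begin{equation}\label{eq:D}
D_XY:=\nabla_XY+\tau_XY
\end{equation}
is a metric connection with the same geodesics as $\nabla$.

\begin{definition}\label{de:nr}
$M$ is \emph{locally naturally reductive} if near each point there is a 3-form $\tau$ whose connection~\eqref{eq:D} satisfies $D\tau=0$ and $DR=0$.
\end{definition}

\begin{example}
A Riemannian homogeneous space $G/H$ is called naturally reductive if the Lie algebra of $H$ has an $\mathrm{Ad}(H)$-invariant complement $\mathfrak m$ on which $\g{[x,y]_{\mathfrak m}}{z}$ is alternating. Its canonical connection then satisfies Definition~\ref{de:nr}, see~\cite{AS,TV}. This class contains the symmetric spaces ($\tau=0$), all normal homogeneous spaces and the Heisenberg groups.
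\end{example}

For $\tau=0$, Cartan's theorem says that every linear isometry which preserves $R$ extends to a local isometry. Singer~\cite{S} introduced the following measure for the number of derivatives needed in other homogeneous spaces. We let $\so(T_pM)$ act on tensors by derivations and denote this action by a dot.

\begin{definition}\label{de:singer}
For $p\in M$ and $k\geq0$ put
\[
\frakg(k):=\{A\in\so(T_pM)\mid A\cdot\nabla^jR|_p=0\ \text{ for } j=0,\ldots,k\}\;.
\]
The \emph{Singer invariant} $k_M$ of a locally homogeneous space is the least $k$ with $\frakg(k)=\frakg(k+1)$.
\end{definition}

Counting dimensions gives $k_M\leq n(n-1)/2$, and Gromov~\cite{G} gave the bound $k_M<3n/2$. In dimension four one has $k_M\leq1$ by Kiyota and Tsukada~\cite{KT}, but Meusers~\cite{M} found homogeneous spaces with arbitrarily large Singer invariant. Recently, Jentsch~\cite{J} studied the $\mathfrak C_0$-spaces of any signature, which include the naturally reductive spaces. He bounds $k_M$ by the degree of a ``minimal polynomial'' of the Jacobi operator, a number which depends on the space and is at most $n(n+1)/2$. To our knowledge, it has remained open whether naturally reductive spaces, or even normal homogeneous spaces, admit a bound which is independent of the dimension.

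We answer this question as follows:
\begin{itemize}
\item Cartan's theorem holds for all locally naturally reductive spaces once $R$ is replaced by the pair $(R,\nabla R)$ (Theorem~\ref{th:cartan}).
\item Consequently $k_M\leq1$, and these spaces are recognized among all Riemannian manifolds by $R$, $\nabla R$ and $\nabla^2R$ (Theorem~\ref{th:singer}).
\item Neither $\nabla R$ nor the positivity of the metric can be omitted (Theorem~\ref{th:sharp}).
\end{itemize}

\subsection{Overview}
Our main result requires no assumption of compactness or irreducibility.

\begin{theorem}\label{th:cartan}
Let $M$ and $M'$ be locally naturally reductive Riemannian manifolds, and let $F:T_pM\to T_{p'}M'$ be a linear isometry with
\[
F^*R'=R\qquad\text{and}\qquad F^*(\nabla'R')=\nabla R\;.
\]
Then $F$ is the differential of an isometry between neighbourhoods of $p$ and $p'$. If $M$ and $M'$ are complete and simply connected, then $F$ is the differential of an isometry $M\to M'$.
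\end{theorem}

In particular, the full isotropy group of a simply connected naturally reductive space is the stabilizer of $(R,\nabla R)$ in $\mathrm O(T_pM)$.

\begin{theorem}\label{th:singer}
Let $M$ be a locally naturally reductive Riemannian manifold and $p\in M$.
\begin{enumerate}
\item We have $\frakg(k)=\frakg(1)$ for all $k\geq1$. Thus $k_M\leq1$.
\item Let $N$ be any smooth Riemannian manifold. Suppose that for each $q\in N$ some linear isometry $T_pM\to T_qN$ identifies the curvature tensors and their first two covariant derivatives. Then $N$ is locally isometric to $M$.
\end{enumerate}
\end{theorem}

Pr\"ufer, Tricerri and Vanhecke~\cite{PTV} showed that a locally homogeneous space is determined by its scalar curvature invariants up to an order which grows with $n$. In our class, order one is enough:

\begin{corollary}\label{co:weyl}
Two locally naturally reductive Riemannian manifolds of equal dimension are locally isometric if and only if all complete contractions of tensor products of $R$ and $\nabla R$ have the same values on both.
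\end{corollary}

These statements are proved in Section~\ref{s:proofs}. Section~\ref{s:nr} reduces Theorem~\ref{th:cartan} to a question about two 3-forms $\tau,\tau'$ on one vector space, and Section~\ref{s:algebra} answers that question. We rely on the following result, which was obtained independently in~\cite{OR} and~\cite{N}.

\begin{theorem}[Olmos--Reggiani, Nagy]\label{th:skew}
Let $W$ be a Euclidean vector space and $\frakk\subsetneq\so(W)$ a Lie subalgebra which acts irreducibly. Suppose that $\sigma\neq0$ is a 3-form with $\sigma_x\in\frakk$ for all $x\in W$. Then $[x,y]:=\sigma_xy$ makes $W$ a compact simple Lie algebra with $\frakk=\mathrm{ad}(W)$, and every 3-form with values in $\frakk$ is a multiple of $\sigma$.
\end{theorem}

The idea of applying this theorem to a difference $\sigma=\tau'-\tau$ is due to Olmos and Reggiani~\cite{OR}, who used it to study the uniqueness of the canonical connection. In their setting both connections live on the same manifold, so that $\sigma_x$ belongs to the isotropy algebra from the outset. Here we know only that $\sigma_x\in\frakg(0)$, and we must prove that it annihilates all derivatives of $R$. The new steps are a splitting result (Proposition~\ref{p:split}) and an equivariance lemma (Lemma~\ref{le:lie}).

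Definitions~\ref{de:nr} and~\ref{de:singer} make sense in every signature. In Section~\ref{s:examples} we show:

\begin{theorem}\label{th:sharp}
\begin{enumerate}
\item The normal homogeneous space $\mathrm{SU}(3)/T^2$ has Singer invariant one. In particular, the condition on $\nabla R$ in Theorem~\ref{th:cartan} is needed.
\item For every $n\geq4$ there is an $n$-dimensional locally naturally reductive Lorentzian manifold with Singer invariant $n-4$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part~(b) of Theorem~\ref{th:singer} becomes false if only the curvature tensors are identified; there are counterexamples already in dimension three~\cite{Ko}. We do not decide whether the second derivative can be dropped from that statement. Nor do we treat geodesic orbit spaces or $\mathfrak C_0$-spaces which are not naturally reductive.
\end{remark}

\section{Naturally reductive structures}\label{s:nr}
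Let $V$ be a Euclidean vector space and $S:V\to\so(V)$, $x\mapsto S_x$, a linear map. For $A\in\so(V)$ we have
\begin{equation}\label{eq:action}
(A\cdot S)_x=[A,S_x]-S_{Ax}\;.
\end{equation}
Given a covariant tensor $Q$ on $V$, we define a tensor with one more argument by
\[
(\partial_SQ)(x,\ldots):=-(S_x\cdot Q)(\ldots)\;.
\]
This construction is bilinear and $\mathrm O(V)$-equivariant, hence
\begin{equation}\label{eq:leibniz}
A\cdot\partial_SQ=\partial_{A\cdot S}Q+\partial_S(A\cdot Q)\;.
\end{equation}
For an algebraic curvature tensor $R$ on $V$ we also put
\[
K^S(x,y):=R(x,y)-[S_x,S_y]+S_{S_xy-S_yx}\;\in\so(V)\;.
\]
The next proposition collects standard facts on Ambrose--Singer connections, cf.~\cite{AS,TV}.

\begin{proposition}\label{p:AS}
Let $D=\nabla+S$ be a metric connection on a Riemannian manifold with $DS=0$ and $DR=0$. Then:
\begin{enumerate}
\item $\nabla^kR=\partial_S^kR$ for all $k\geq0$.
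\item $K^S(x,y)\cdot R=0$ for all tangent vectors $x,y$ at any point.
\item The metric is real analytic in suitable coordinates.
\end{enumerate}
\end{proposition}
\begin{proof}
If a tensor field $Q$ is $D$-parallel, then $\nabla Q=\partial_SQ$, and this is again $D$-parallel. Thus (a) follows by induction. The torsion of $D$ is $S_xy-S_yx$, and since $DS=0$, its curvature is $K^S$. Hence (b) follows from $DR=0$. Torsion and curvature of $D$ are both $D$-parallel, so $D$ is analytic in its normal coordinates (\cite{KN}, Ch.~VI, Theorem~7.7). The metric is $D$-parallel and therefore analytic as well.
\end{proof}

We will also use two classical facts about analytic Riemannian manifolds (\cite{KN}, Ch.~VI, Theorem~7.2 and Corollary~6.4):

\begin{lemma}\label{le:analytic}
A linear isometry between tangent spaces of two analytic Riemannian manifolds which identifies the tensors $\nabla^kR$ for all $k\geq0$ is the differential of a local isometry. If both manifolds are connected, complete and simply connected, then this local isometry extends to a global one.
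\end{lemma}

For a 3-form $\tau$ the definition of $K^\tau$ reads
\begin{equation}\label{eq:K}
K^\tau(x,y)=R(x,y)-[\tau_x,\tau_y]+2\,\tau_{\tau_xy}\;.
\end{equation}
Writing $K^\tau(a,b,c,d):=\g{K^\tau(a,b)c}{d}$, and likewise for $R$, we obtain
\begin{equation}\label{eq:K4}
K^\tau(a,b,c,d)=R(a,b,c,d)+\g{\tau_bc}{\tau_ad}-\g{\tau_ac}{\tau_bd}+2\g{\tau_ab}{\tau_cd}\;.
\end{equation}
Each term on the right is unchanged when the pairs $(a,b)$ and $(c,d)$ are interchanged. Thus
\begin{equation}\label{eq:pair}
K^\tau(a,b,c,d)=K^\tau(c,d,a,b)\;.
\end{equation}

\section{Two structures with the same $R$ and $\nabla R$}\label{s:algebra}
{\bfseries\boldmath In this section we fix a Euclidean vector space $V$, an algebraic curvature tensor $R$ and two 3-forms $\tau,\tau'$ on $V$.} We put
\[
\frakg:=\{A\in\so(V)\mid A\cdot R=0\}\;,\qquad\sigma:=\tau'-\tau\;,
\]
and we assume that for all $x,y\in V$
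\begin{equation}\label{eq:hyp}
K^\tau(x,y)\in\frakg\;,\qquad K^{\tau'}(x,y)\in\frakg\qquad\text{and}\qquad\sigma_x\in\frakg\;.
\end{equation}
A tensor \emph{on} a subspace $W\subset V$ is a tensor which vanishes whenever one of its arguments is orthogonal to $W$. In the same way we regard $\so(W)$ as a subalgebra of $\so(V)$.

\subsection{Splitting off the support of $\sigma$}
Let $\scrS$ be the space of all 3-forms $\rho$ with $\rho_x\in\frakg$ for every $x$, and let $\frakk\subset\frakg$ be the Lie algebra generated by all these endomorphisms $\rho_x$. Choose an orthogonal decomposition
\[
V=V_0\oplus V_1\oplus\cdots\oplus V_r\;,
\]
where $\frakk$ annihilates $V_0$ and acts irreducibly and non-trivially on $V_1,\ldots,V_r$. The following argument is standard, cf.~\cite{AF,OR}.

\begin{lemma}\label{le:decomp}
\begin{enumerate}
\item Each $\rho\in\scrS$ is a sum $\rho^1+\cdots+\rho^r$, where $\rho^i\in\scrS$ is a 3-form on $V_i$.
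\item For $i\geq1$, the Lie algebra $\frakk_i$ generated by the $\rho_x$ with $\rho\in\scrS$ and $x\in V_i$ lies in $\so(V_i)$ and acts irreducibly on $V_i$.
\item Each $V_i$ is $\frakg$-invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\rho(x,y,z)=\g{\rho_xy}{z}$ vanishes if $y\in V_0$, and also if $y,z$ lie in different summands. Since $\rho$ is alternating, it is a sum of 3-forms $\rho^i$ on $V_i$ with $i\geq1$. If $x_i$ denotes the $V_i$-component of $x$, then $\rho^i_x=\rho_{x_i}\in\frakg$. This proves (a). It also gives $\frakk_i\subset\so(V_i)$ and $\frakk=\frakk_1\oplus\cdots\oplus\frakk_r$, which implies (b).

For (c): By (b), the $\frakk$-modules $V_1,\ldots,V_r$ are pairwise inequivalent. Hence they are the only non-trivial irreducible submodules of $V$. By~\eqref{eq:action}, $\scrS$ is $\frakg$-invariant, so the connected subgroup of $\mathrm{SO}(V)$ with Lie algebra $\frakg$ normalizes $\frakk$. It therefore permutes $V_1,\ldots,V_r$, and by connectedness it preserves each of them, and then also $V_0$.
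\end{proof}

The next lemma is familiar from the theory of parallel skew-symmetric torsion, cf.~\cite{CMS}.

\begin{lemma}\label{le:mixed}
For $u\in V_i$ and $x\in V_i^\perp$ we have
\begin{align}
\label{eq:mixed}&K^\tau(u,x)=K^{\tau'}(u,x)=0\;,\\
\label{eq:sec}&R(u,x,x,u)=\|\tau_ux\|^2\;.
\end{align}
\end{lemma}
\begin{proof}
By~\eqref{eq:hyp} and Lemma~\ref{le:decomp}, $K^\tau(c,d)$ preserves $V_i$ for all $c,d\in V$. Hence $K^\tau(c,d,u,x)=0$, and~\eqref{eq:pair} gives $K^\tau(u,x)=0$. The same applies to $\tau'$. Finally,~\eqref{eq:K4} yields $K^\tau(u,x,x,u)=R(u,x,x,u)-\|\tau_ux\|^2$.
\end{proof}

Since $\sigma\in\scrS$, we can write $\sigma=\sigma^1+\cdots+\sigma^r$ as in Lemma~\ref{le:decomp}.

\begin{proposition}\label{p:split}
Suppose that $\sigma^i\neq0$. Then
\[
\tau=\tau^i+\tau^\perp\qquad\text{and}\qquad R=R^i+R^\perp\;,
\]
where $\tau^i,R^i$ are tensors on $V_i$ and $\tau^\perp,R^\perp$ are tensors on $V_i^\perp$.
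\end{proposition}
\begin{proof}
Below, $u,v,w$ denote vectors in $V_i$ and $x,y$ denote vectors in $V_i^\perp$. Thus $\sigma_ux=0$, $\sigma_uv\in V_i$ and $\sigma_xy\in V_i^\perp$. Let $U\subset V_i$ be the span of all $\sigma_uv$; by assumption $U\neq\{0\}$. Its orthogonal complement in $V_i$ is $\{u\mid\sigma_u=0\}$. Therefore $U$ is already spanned by the $\sigma_uv$ with $u,v\in U$.

First step. We claim that
\begin{equation}\label{eq:step1}
\tau(z,u,x)=0\quad\text{for all }z\in U\;.
\end{equation}
By~\eqref{eq:mixed}, $K^{\tau'}-K^\tau$ vanishes on $(u,x,v,w)$. In view of~\eqref{eq:K4}, this means
\[
\g{\tau_xv}{\sigma_uw}-\g{\sigma_uv}{\tau_xw}+2\g{\tau_ux}{\sigma_vw}=0\;.
\]
With
\[
s_1:=\sigma(\tau_xu,v,w)\;,\quad s_2:=\sigma(u,\tau_xv,w)\;,\quad s_3:=\sigma(u,v,\tau_xw)
\]
the equation becomes $2s_1+s_2+s_3=0$. Permuting $u,v,w$ cyclically, we also get $s_1+2s_2+s_3=0$ and $s_1+s_2+2s_3=0$. Hence $s_1=s_2=s_3=0$. Since $s_1=\tau(x,u,\sigma_vw)$, this proves~\eqref{eq:step1}.

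Second step. We claim that
\begin{equation}\label{eq:step2}
\tau(z,x,y)=0\quad\text{for all }z\in U\;.
\end{equation}
Evaluating $K^{\tau'}-K^\tau$ on $(u,x,v,y)$ and using $\g{\sigma_uv}{\sigma_xy}=0$, we find
\[
\g{\sigma_uv}{\tau_xy}+\g{\tau_uv}{\sigma_xy}=0\;.
\]
If $u,v\in U$, then the second term vanishes by~\eqref{eq:step1}, because $\sigma_xy\in V_i^\perp$. The vectors $\sigma_uv$ with $u,v\in U$ span $U$, so~\eqref{eq:step2} follows.

Third step. By~\eqref{eq:step1} and~\eqref{eq:step2}, we have $\tau_zx=0$ for all $z\in U$. Fix $x\in V_i^\perp$ and consider the quadratic form $u\mapsto R(u,x,x,u)$ on $V_i$. It is $\frakk_i$-invariant, since $\frakk_i$ annihilates both $R$ and $x$. By irreducibility it is a multiple of $\|u\|^2$. According to~\eqref{eq:sec}, it vanishes on $U$, hence on all of $V_i$. Applying~\eqref{eq:sec} once more, we conclude that $\tau_ux=0$ for all $u\in V_i$. This is the splitting of $\tau$.

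It follows that $[\tau_u,\tau_x]=0$, so~\eqref{eq:K} and~\eqref{eq:mixed} give $R(u,x)=0$. The first Bianchi identity then yields $R(u,v)x=0$ and $R(x,y)u=0$, which is the splitting of $R$.
\end{proof}

\subsection{An equivariance lemma}
\begin{lemma}\label{le:lie}
Let $\frakl$ be a compact simple Lie algebra which acts by skew-symmetric endomorphisms on a Euclidean vector space $E$. Suppose that a linear map $\varphi:\frakl\to E$ satisfies
\begin{equation}\label{eq:cochain}
a\,\varphi(b)-b\,\varphi(a)=2\,\varphi([a,b])\quad\text{for all }a,b\in\frakl\;.
\end{equation}
Then $a\,\varphi(b)=\varphi([a,b])$ for all $a,b\in\frakl$.
\end{lemma}
\begin{proof}
Put $\psi(a,b):=a\,\varphi(b)-\varphi([a,b])$. Equation~\eqref{eq:cochain} says that $\psi$ is symmetric, and we have to show that $\psi=0$. Let $(e_j)$ be an orthonormal basis for an invariant inner product on $\frakl$. There is a constant $c>0$ with
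\begin{equation}\label{eq:casimir}
\sum_j[e_j,[e_j,b]]=-c\,b\;,\qquad
\sum_{j,l}[e_j,e_l]\otimes[e_j,e_l]=c\sum_je_j\otimes e_j\;.
\end{equation}
For every $b$ the tensor $\sum_je_j\otimes[e_j,b]$ is skew-symmetric. Hence $\sum_j\psi(e_j,[e_j,b])=0$, and therefore
\begin{equation}\label{eq:contract}
\sum_je_j\,\varphi([e_j,b])=-c\,\varphi(b)\;,\qquad
\sum_j[e_j,b]\,\varphi(e_j)=c\,\varphi(b)\;;
\end{equation}
the second equation follows from the first by the same skew-symmetry.

Put $\varphi_j:=\varphi(e_j)$ and $\delta:=\sum_je_j\varphi_j$. Take $b=e_l$ in the first equation of~\eqref{eq:contract}, apply $e_l$ and sum over $l$. Using~\eqref{eq:casimir}, we get
\[
-c\,\delta=\sum_{j,l}e_le_j\,\varphi([e_j,e_l])
=-\frac12\sum_{j,l}[e_j,e_l]\,\varphi([e_j,e_l])=-\frac c2\,\delta\;.
\]
Thus $\delta=0$.

Now $\psi(e_j,e_l)=\psi(e_l,e_j)=e_l\varphi_j+\varphi([e_j,e_l])$, and the last term is skew-symmetric in $j,l$. Hence
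\begin{align*}
\sum_{j,l}\|\psi(e_j,e_l)\|^2&=\sum_{j,l}\g{\psi(e_j,e_l)}{e_l\varphi_j}\\
&=-\sum_{j,l}\g{e_le_j\varphi_l}{\varphi_j}+\sum_{j,l}\g{e_l\,\varphi([e_j,e_l])}{\varphi_j}\;.
\end{align*}
By~\eqref{eq:contract}, we have
\[
\sum_le_le_j\varphi_l=e_j\delta+\sum_l[e_l,e_j]\varphi_l=c\,\varphi_j
\qquad\text{and}\qquad\sum_le_l\,\varphi([e_j,e_l])=c\,\varphi_j\;.
\]
So the two sums cancel, and $\psi=0$.
\end{proof}

\subsection{The higher derivatives}
\begin{proposition}\label{p:all}
We have $\partial_{\tau'}^kR=\partial_\tau^kR$ for all $k\geq0$.
\end{proposition}
\begin{proof}
Since $\partial_{\tau'}=\partial_\tau+\partial_\sigma$, the assertion follows by induction once we know that
\begin{equation}\label{eq:goal}
\sigma_a\cdot\partial_\tau^kR=0\quad\text{for all }a\in V\text{ and }k\geq0\;.
\end{equation}
For $k=0$ this is part of~\eqref{eq:hyp}. By linearity we may assume that $a\in V_i$ with $\sigma^i\neq0$. Then $\sigma_a\in\so(V_i)$, and Proposition~\ref{p:split} applies.

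First case: $\frakk_i=\so(V_i)$. Then $\tau^i_x\cdot R=0$ for every $x\in V$, and $\tau^\perp_x\cdot R^i=0$ holds trivially. Hence $\partial_\tau R=\partial_{\tau^\perp}R^\perp$ is a tensor on $V_i^\perp$. By induction, $\partial_\tau^kR=\partial_{\tau^\perp}^kR^\perp$ is a tensor on $V_i^\perp$ for every $k\geq1$. Such tensors are annihilated by $\so(V_i)$, which gives~\eqref{eq:goal}.

Second case: $\frakk_i\neq\so(V_i)$. By Theorem~\ref{th:skew}, $\frakl:=V_i$ is a compact simple Lie algebra with bracket $[a,b]=\sigma_ab$. Let $E$ be the orthogonal complement of $\frakg\cap\so(V_i)$ in $\so(V_i)$ with respect to the trace form. Then $\frakl$ acts skew-symmetrically on $E$ via $(a,B)\mapsto[\sigma_a,B]$. For $b\in V_i$ we have $\tau_b\in\so(V_i)$; let $\varphi(b)$ be its component in $E$. By~\eqref{eq:K}, for $a,b\in V_i$,
\begin{align*}
K^{\tau'}(a,b)-K^\tau(a,b)={}&-[\sigma_a,\tau_b]+[\sigma_b,\tau_a]+2\,\tau_{\sigma_ab}\\
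&-[\sigma_a,\sigma_b]+2\,\sigma_{\tau_ab}+2\,\sigma_{\sigma_ab}\;.
\end{align*}
All terms lie in $\so(V_i)$. The left hand side and the terms of the second line lie in $\frakg$, by~\eqref{eq:hyp}. Projecting to $E$, we obtain exactly~\eqref{eq:cochain}.

By Lemma~\ref{le:lie}, the $E$-component of
\[
(\sigma_a\cdot\tau^i)_b=[\sigma_a,\tau_b]-\tau_{\sigma_ab}
\]
vanishes for all $b\in V_i$. Thus the 3-form $\sigma_a\cdot\tau^i$ on $V_i$ belongs to $\scrS$, and so it takes values in $\frakk_i$. By Theorem~\ref{th:skew} it is a multiple of $\sigma^i$. On the other hand, the Jacobi identity gives $\sigma_a\cdot\sigma^i=0$, whence
\[
\g{\sigma_a\cdot\tau^i}{\sigma^i}=-\g{\tau^i}{\sigma_a\cdot\sigma^i}=0\;.
\]
Therefore $\sigma_a\cdot\tau=\sigma_a\cdot\tau^i=0$. Since also $\sigma_a\cdot R=0$, Equation~\eqref{eq:goal} follows from~\eqref{eq:leibniz}.
\end{proof}

\section{Proof of Theorems~\ref{th:cartan} and~\ref{th:singer}}\label{s:proofs}
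\begin{proof}[Proof of Theorem~\ref{th:cartan}]
Choose 3-forms $\tau$ near $p$ and $\tau'$ near $p'$ as in Definition~\ref{de:nr}, and identify $T_{p'}M'$ with $V:=T_pM$ by means of $F$. Then both manifolds have the same curvature tensor $R$ on $V$. By Part~(b) of Proposition~\ref{p:AS}, $K^\tau$ and $K^{\tau'}$ take values in the stabilizer $\frakg$ of $R$. By Part~(a), the equality of the first derivatives means that $(\tau'_x-\tau_x)\cdot R=0$ for all $x$. Thus~\eqref{eq:hyp} holds.

Propositions~\ref{p:AS} and~\ref{p:all} now show that $F$ identifies all covariant derivatives of the two curvature tensors. Both metrics are analytic, so Lemma~\ref{le:analytic} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:singer}]
For (a): If $A\in\frakg(1)$, then $\exp(tA)$ preserves $R$ and $\nabla R$ for all $t$. By Theorem~\ref{th:cartan}, it is the differential of a local isometry fixing $p$, so it preserves every $\nabla^kR|_p$. Hence $A\in\frakg(k)$ for all $k$.

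For (b): Given (a), this is Singer's argument~\cite{S,NT}; we include it in order to keep track of the number of derivatives. Put $V:=T_pM$ and $\frakh:=\frakg(1)$, and let $R,\tau$ denote the tensors of $M$ at $p$. The components of $(R^N,\nabla R^N,\nabla^2R^N)$ define a smooth equivariant map from the orthonormal frame bundle of $N$ onto the $\mathrm O(V)$-orbit of $(R,\partial_\tau R,\partial_\tau^2R)$. This map is a submersion on each fibre. Hence near every point of $N$ there is a smooth orthonormal frame in which these components are constant and equal to $(R,\partial_\tau R,\partial_\tau^2R)$.

Let $\omega$ be the Levi Civita connection form in this frame. A tensor field with constant components $Q$ has covariant derivative $\omega_x\cdot Q$ in the direction with components $x$. Taking $Q=R$ and $Q=\partial_\tau R$, we find
\[
\omega_x+\tau_x\in\frakh\quad\text{for all }x\in V\;.
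\]
By (a), $\frakh$ annihilates every $\partial_\tau^kR$. It follows by induction that $\nabla^kR^N$ has the constant components $\partial_\tau^kR$ for all $k$.

In view of Lemma~\ref{le:analytic}, it remains to show that $N$ is analytic. Let $S_x$ be the component of $\tau_x$ in $\frakh^\perp\subset\so(V)$, let $A\in\frakh$ and let $Q\in\{R,\partial_\tau R\}$. Then $A$ annihilates $Q$ and $\partial_SQ=\partial_\tau Q$, so~\eqref{eq:leibniz} gives $(A\cdot S)_x\in\frakh$. By~\eqref{eq:action} we also have $(A\cdot S)_x\in\frakh^\perp$. Thus $A\cdot S=0$. Regard $S$ as a local tensor field on $N$ with constant components. The connection $\nabla+S$ has the $\frakh$-valued connection form $\omega+S$, so $S$ and $R^N$ are parallel for it. Now Part~(c) of Proposition~\ref{p:AS} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:weyl}]
The contractions are constant, since $R$ and $\nabla R$ are $D$-parallel, and they are preserved by local isometries. By Weyl's first fundamental theorem they span the $\mathrm O(n)$-invariant polynomials in $(R,\nabla R)$. Invariant polynomials separate the orbits of a compact group. So if all contractions agree, a map $F$ as in Theorem~\ref{th:cartan} exists.
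\end{proof}

\section{Optimality}\label{s:examples}
\subsection{The flag manifold $\mathrm{SU}(3)/T^2$}
\begin{proof}[Proof of Part~(a) of Theorem~\ref{th:sharp}]
The tangent space is the sum of three root planes. Choosing three roots with sum zero, we identify it with $\C^3$ in such a way that the isotropy group acts as the subtorus $T_0=\{\theta_1+\theta_2+\theta_3=0\}$ of the diagonal torus $T^3$. The weights of $T^3$ on the complexified tangent space are $\pm\theta_j$. A weight which is trivial on $T_0$ has the form $l(\theta_1+\theta_2+\theta_3)$, and it can occur in tensors of degree $d$ only if $3|l|\leq d$ and $l\equiv d\pmod 2$.

For $d=4$ this forces $l=0$. Hence $R$ is invariant under the connected group $T^3$, which contains $-\mathrm{Id}$. Suppose that $\frakg(0)=\frakg(1)$. Then $-\mathrm{Id}$ also preserves $\nabla R$. This tensor has degree five, so $\nabla R=0$, that is, $\tau_x\in\frakg(0)$ for all $x$.

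The form $\tau$ of the canonical connection is non-zero, because the bracket of two root planes spans the third. For $d=3$ we must have $l=\pm1$, so $\tau$ is the real part of a non-zero multiple of $dz_1\wedge dz_2\wedge dz_3$. Thus the $\tau_x$ span the six-dimensional orthogonal complement of $\mathfrak u(3)$ in $\so(6)$. This complement generates $\so(6)$, since $(\so(6),\mathfrak u(3))$ is a symmetric pair and $\so(6)$ is simple. It follows that the metric has constant curvature. This is impossible, since $\mathrm{SU}(3)/T^2$ is compact and simply connected with Euler characteristic six. Therefore $\frakg(0)\neq\frakg(1)$, and $k_M=1$ by Theorem~\ref{th:singer}.
\end{proof}

\subsection{Plane waves}
We use the homogeneous plane waves of Blau and O'Loughlin~\cite{BO}. Their natural reductivity is known, cf.~\cite{FMP}, and is checked again below.

\begin{proof}[Proof of Part~(b) of Theorem~\ref{th:sharp}]
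Put $m:=n-2$ and define $B\in\so(m)$ by $Be_j=e_{j+1}-e_{j-1}$, where $e_0=e_{m+1}=0$. Let $\gamma(u):=\exp(uB)e_1$ and $Q(u):=\gamma(u)\gamma(u)^T$, so that $Q'=[B,Q]$. On $\R^2\times\R^m$ consider the Lorentzian metric
\[
2\,du\,dv+\g{Q(u)x}{x}\,du^2+\sum_jdx_j^2\;.
\]
Here $du$ is parallel and each $\nabla dx_j$ is a multiple of $du\otimes du$. Up to a sign independent of $k$,
\begin{equation}\label{eq:wave}
\nabla^kR=du^{\otimes k}\otimes\sum_{j,l}Q^{(k)}_{jl}(u)\,(du\wedge dx_j)\otimes(du\wedge dx_l)\;.
\end{equation}
Let $\beta$ be the constant 2-form $\beta(y,z)=-\g{By}{z}$ on $\R^m$ and put $\tau:=du\wedge\beta$. Then $\nabla\tau=0$. The endomorphism $\tau_X$ is the sum of $-du(X)B$ and a null rotation, by which we mean an endomorphism whose 2-form is a linear combination of the $du\wedge dx_j$. Null rotations annihilate $du$ and map each $dx_j$ to a multiple of $du$. So they annihilate $\tau$ and all the tensors~\eqref{eq:wave}. Since $B\cdot\beta=0$ and $Q'=[B,Q]$, we obtain $D\tau=0$ and $DR=0$.

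We now compute $\frakg(k)$ at the origin. There $R$ is, up to sign, the tensor square of $du\wedge dx_1$, so $\frakg(0)$ is the stabilizer of $\partial_v\wedge e_1$. An element of this stabilizer preserves the plane spanned by $\partial_v$ and $e_1$ together with its null line, and it has trace zero on that plane. Hence it annihilates $\partial_v$ and is the sum of a null rotation and some $A\in\so(m)$ with $Ae_1=0$. By~\eqref{eq:wave}, such a sum lies in $\frakg(k)$ if and only if $[A,Q^{(j)}(0)]=0$ for all $j\leq k$.

If $j\geq1$ and $A$ annihilates $\gamma(0),\ldots,\gamma^{(j-1)}(0)$, then
\[
[A,Q^{(j)}(0)]=\big(A\gamma^{(j)}(0)\big)e_1^T+e_1\big(A\gamma^{(j)}(0)\big)^T\;,
\]
which vanishes exactly when $A\gamma^{(j)}(0)=0$. For $k\leq m-1$ the vectors $\gamma(0),\ldots,\gamma^{(k)}(0)$ span the same space as $e_1,\ldots,e_{k+1}$. Consequently
\[
\frakg(k)\cong\so(m-k-1)\ltimes\R^m\quad\text{for }0\leq k\leq m-1\;.
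\]
This sequence decreases strictly until $k=m-2$, and $\frakg(m-2)=\frakg(m-1)$. The Singer invariant is therefore $m-2=n-4$.
\end{proof}

\end{document}
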